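\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Leech}{\mathbb L}

\title{Laminated Lattices in Dimensions $49$ to $72$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laminated lattices are built one dimension at a time, by stacking lattices of minimum norm $4$ as densely as possible. In 1982, Conway and Sloane found their determinants $\lambda_n$ for $n\leq48$. We determine $\lambda_n$ for all $n\leq72$, and we prove that Nebe's extremal even unimodular lattice of dimension $72$ is laminated up to scale. The proof compares two estimates for the minimum norms of glue classes. The covering radius of the Leech lattice, applied to two successive layers, limits the density of every possible continuation, and Nebe's lattice reaches this limit at each step. We also find the largest covering radius of a laminated lattice in every dimension up to $71$, and we characterize the unimodular lattices of dimension $72$ that are laminated up to scale.
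\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $n\geq1$. A laminated lattice of dimension $n$ is a lattice of smallest determinant among the $n$-dimensional lattices of minimum norm $4$ that contain a laminated lattice of dimension $n-1$. The recursion starts from the zero lattice. There may be many laminated lattices in one dimension, but they share one determinant $\lambda_n$, and hence one center density $\lambda_n^{-1/2}$. This greedy procedure produces a rescaled $E_8$ in dimension $8$, the Barnes--Wall lattice in dimension $16$, and the Leech lattice $\Leech$ in dimension $24$.

Conway and Sloane \cite{CSLaminated} determined $\lambda_n$ for $n\leq48$; see also \cite[Chapter~6]{SPLAG}. They classified the laminated lattices for $n\leq25$ and constructed at least one for each $n$ with $26\leq n\leq48$. Beyond dimension $24$, their argument rests on the theorem of Conway, Parker, and Sloane \cite{CPS} that $\Leech$ has covering radius $\sqrt2$. Their work leaves the following problem, and we know of no later extension of its range.

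\begin{problem}\label{prob:main}
Determine $\lambda_n$ for $n>48$.
\end{problem}

Already $\lambda_{49}$ is a minimum over all laminated lattices of dimension $48$, and these have not been classified.

In a separate line of work, Griess \cite{Griess} studied even unimodular lattices of dimension $72$ glued from three copies of $\Leech$, by a construction that also appears in work of Quebbemann \cite{Quebbemann}. Nebe \cite{Nebe} found a lattice $\Gamma_{72}$ of this kind with minimum norm $8$. It was the first extremal even unimodular lattice in its dimension.

We show that Nebe's lattice continues the laminated sequence, which settles Problem~\ref{prob:main} through dimension $72$. Write $L(a)$ for a lattice $L$ with all norms multiplied by $a$.

\begin{theorem}\label{thm:main}
The lattice $\Gamma_{72}(\frac12)$ is laminated, and
\[
 \lambda_{48+k}=2^{-24-2k}\,\lambda_k\qquad\text{for }0\leq k\leq24.
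\]
The resulting determinants are listed in Table~\ref{tab:new}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Determinants of the laminated lattices for $49\leq n\leq72$.}\label{tab:new}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cl@{\qquad}cl@{\qquad}cl@{\qquad}cl}
\toprule
$n$&$\lambda_n$&$n$&$\lambda_n$&$n$&$\lambda_n$&$n$&$\lambda_n$\\
\midrule
49&$2^{-24}$       &55&$2^{-30}$       &61&$2^{-40}$       &67&$2^{-55}$\\
50&$3\cdot2^{-26}$ &56&$2^{-32}$       &62&$3\cdot2^{-44}$ &68&$2^{-58}$\\
51&$2^{-25}$       &57&$2^{-33}$       &63&$2^{-45}$       &69&$2^{-61}$\\
52&$2^{-26}$       &58&$3\cdot2^{-36}$ &64&$2^{-48}$       &70&$3\cdot2^{-66}$\\
53&$2^{-27}$       &59&$2^{-36}$       &65&$2^{-50}$       &71&$2^{-68}$\\
54&$3\cdot2^{-30}$ &60&$2^{-38}$       &66&$3\cdot2^{-54}$ &72&$2^{-72}$\\
\bottomrule
\end{tabular}
\end{table}

In dimensions $32$ and $48$, the laminated lattices are less dense than the extremal even unimodular lattices \cite[Chapter~1]{SPLAG}. By Theorem~\ref{thm:main}, the greedy procedure catches up with the extremal lattices in dimension $72$.

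The proof is short, and it works with the minimum norms of glue classes. If a lattice of minimum $4$ contains $\Leech$, then a short vector in its projection away from $\Leech$ must be glued to a class of large minimum norm. The covering radius of $\Leech$ bounds all such minima by $2$. Hence the projection has minimum at least $2$. This is the estimate that Conway and Sloane use up to dimension $48$. We arrange it so that it can be repeated: after rescaling, the projection is itself a competitor in the definition of laminated lattices, $24$ dimensions lower. The new point is that $\Gamma_{72}(\frac12)$ has three layers, isometric to $\Leech$, $\Leech(\frac12)$, and $\Leech(\frac14)$, which make the estimate sharp twice in succession. No classification above dimension $24$ is needed.

Section~\ref{sec:prelim} collects the known results on laminated lattices, the Leech lattice, and $\Gamma_{72}$ that we use. Section~\ref{sec:bounds} gives the bounds for glue classes and the recursion that follows from them. Section~\ref{sec:new} proves Theorem~\ref{thm:main}, and then derives the covering radii, an optimality statement for sphere packings, and a criterion for unimodular lattices.

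\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results taken from the literature.

\subsection{Lattices and quotients}

A lattice $L$ is a discrete subgroup of a Euclidean space. We do not assume that it is integral. Its real span is $L_\R$, and its dimension is $\rk L=\dim L_\R$. The norm of a vector $x$ is $x^2=(x,x)$, and $\min L$ is the smallest norm of a nonzero vector of $L$. We write $\det L$ for the determinant of a Gram matrix, with $\det0=1$. Thus $\det L(a)=a^{\rk L}\det L$.

A sublattice $K\subset L$ is primitive if $K=L\cap K_\R$. In that case, we identify $L/K$ with the orthogonal projection of $L$ to $K_\R^\perp$. This is a lattice, and
\begin{equation}\label{eq:det}
 \det L=\det K\cdot\det(L/K).
\end{equation}
The primitive sublattices of $L/K$ are the lattices $K'/K$, where $K'\supset K$ is primitive in $L$. One has $(L/K)/(K'/K)=L/K'$. If $L$ is unimodular, that is, equal to its dual $L^\vee$, then
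\begin{equation}\label{eq:dual}
 L/K=(L\cap K_\R^\perp)^\vee.
\end{equation}

A flag of a lattice $L$ of rank $n$ is a chain $0=L_0\subset L_1\subset\dots\subset L_n=L$ of primitive sublattices with $\rk L_i=i$.

\subsection{Laminated lattices}

\begin{definition}\label{def:laminated}
The zero lattice is laminated, and $\lambda_0=1$. For $n\geq1$, call a lattice $L$ of rank $n$ \emph{admissible} if $\min L\geq4$ and $L$ contains a laminated lattice of rank $n-1$. Let $\lambda_n$ be the least determinant of an admissible lattice of rank $n$. The admissible lattices of determinant $\lambda_n$ are called \emph{laminated}.
\end{definition}

The only laminated lattice of rank $1$ is $2\Z$. So every nonzero laminated lattice has minimum exactly $4$, and Definition~\ref{def:laminated} agrees with that of \cite{CSLaminated}. It is convenient to restate it in terms of flags.

\begin{lemma}\label{lem:flags}
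Let $L$ be a lattice with $\min L\geq4$.
\begin{enumerate}
\item\label{item:primitive} Every laminated sublattice of $L$ is primitive.
\item\label{item:flag} The lattice $L$ is laminated if and only if it has a flag with $\det L_i=\lambda_i$ for all $i$. Every member of such a flag is laminated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset L$ be laminated of rank $r\geq1$. Then $\overline K=L\cap K_\R$ is admissible, so $\lambda_r\leq\det\overline K=\lambda_r/[\overline K:K]^2$. This proves~\eqref{item:primitive}.

A laminated lattice contains a chain of laminated lattices of all smaller ranks, and this chain is a flag by~\eqref{item:primitive}. Conversely, take a flag with $\det L_i=\lambda_i$ for all $i$. If $L_{i-1}$ is laminated, then $L_i$ is admissible of determinant $\lambda_i$, hence laminated. Induction on $i$ proves~\eqref{item:flag}.
\end{proof}

We call a flag as in Lemma~\ref{lem:flags}\eqref{item:flag} a \emph{laminated flag}. We need the results of Conway and Sloane only up to dimension $24$.

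\begin{theorem}[Conway--Sloane \cite{CSLaminated}]\label{thm:CS}
For $1\leq n\leq8$, the laminated lattice of rank $n$ is unique up to isometry. It is $R(2)$, where $R=A_1,A_2,A_3,D_4,D_5,E_6,E_7,E_8$, respectively. The Leech lattice is the unique laminated lattice of rank $24$. The determinants for $n\leq24$ are given by
\begin{gather}
 (\lambda_0,\dots,\lambda_8)=(1,4,12,32,64,128,192,256,256),\label{eq:small}\\
 \lambda_{8+j}=2^{-j}\lambda_8\lambda_j\qquad(0\leq j\leq16).\label{eq:eight}
\end{gather}
In particular, $\lambda_{24}=1$.
\end{theorem}

\subsection{The Leech lattice}

For a lattice $K$ and a class $\xi\in K_\R/K$, put
\[
 \mu_K(\xi)=\min_{x\in\xi}x^2,
 \qquad
 \rho(K)=\max_{\xi\in K_\R/K}\mu_K(\xi).
\]
So $\rho(K)$ is the square of the covering radius of $K$, and $\rho(K(a))=a\rho(K)$. For the laminated lattices of ranks $0,1,\dots,8$, the covering radii of the root lattices \cite[Chapter~4]{SPLAG} give
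\begin{equation}\label{eq:rootcover}
 \rho=0,\ 1,\ \tfrac43,\ 2,\ 2,\ \tfrac52,\ \tfrac83,\ 3,\ 2.
\end{equation}

The Leech lattice $\Leech$ is even unimodular of rank $24$ and minimum $4$.

\begin{theorem}[Conway--Parker--Sloane \cite{CPS}]\label{thm:CPS}
One has $\rho(\Leech)=2$.
\end{theorem}

The next theorem enters only in Section~\ref{sec:consequences}.

\begin{theorem}\label{thm:optimal}
The following hold.
\begin{enumerate}
\item\label{item:CK} \textup{(Cohn--Kumar \cite{CohnKumar}.)} Every lattice of rank $24$, determinant $1$, and minimum at least $4$ is isometric to $\Leech$.
\item\label{item:CKMRV} \textup{(Cohn--Kumar--Miller--Radchenko--Viazovska \cite{CKMRV}.)} A periodic subset of $\R^{24}$ with mutual distances at least $2$ has at most one point per unit volume.
\end{enumerate}
\end{theorem}

\subsection{Nebe's lattice}

We use the description of $\Gamma_{72}$ by a block triangular generator matrix, given in \cite[Section~2.1]{Nebe}.

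\begin{theorem}[Nebe \cite{Nebe}]\label{thm:Nebe}
There are mutually adjoint endomorphisms $\alpha,\beta$ of $\Leech$, with $\alpha+\beta=1$ and $\alpha\beta=2$, such that
\[
 \Gamma_{72}=\{(x,\ x+\beta y,\ \alpha x+\beta y+2z):x,y,z\in\Leech\},
\]
with the norm $(a,b,c)^2=\frac12(a^2+b^2+c^2)$, is even unimodular of minimum $8$.
\end{theorem}

Since $\alpha$ and $\beta$ are adjoint with product $2$, both multiply norms by $2$. Nebe's proof that the minimum is $8$ is computer-assisted. The arguments below require no further computation.

\section{Bounds on Minimum Norms in Glue Classes}\label{sec:bounds}

\begin{definition}
Let $K$ be a primitive sublattice of $L$. The \emph{glue class} of $y\in L/K$ is
\[
 \gamma(y)=\{x\in K_\R:x+y\in L\}\in K_\R/K.
\]
\end{definition}

We first record two elementary estimates for minimum norms of classes. Both are classical, and the first underlies the work of Conway and Sloane \cite{CSLaminated}. We then turn it into a recursion for $\lambda_n$.

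\subsection{Lower bounds from the packing condition}

\begin{lemma}\label{lem:lower}
Let $L$ be a lattice with $\min L\geq4$, and let $K\subset L$ be primitive. Then $\mu_K(\gamma(y))\geq4-y^2$ for every nonzero $y\in L/K$. Consequently,
\[
 \min(L/K)\geq4-\rho(K).
\]
In particular, if $K\simeq\Leech$ or $K\simeq E_8(2)$, then $(L/K)(2)$ has minimum at least $4$.
\end{lemma}

\begin{proof}
For $x\in\gamma(y)$, the vector $x+y\in L$ is nonzero, so $x^2+y^2\geq4$. Hence
\[
 4-y^2\leq\mu_K(\gamma(y))\leq\rho(K).
\]
For the last assertion, $\rho(K)=2$ by Theorem~\ref{thm:CPS} and~\eqref{eq:rootcover}.
\end{proof}

\subsection{Upper bounds from the layers}

\begin{lemma}\label{lem:upper}
If $K$ is a primitive sublattice of $L$, then $\rho(L)\leq\rho(K)+\rho(L/K)$.
\end{lemma}

\begin{proof}
Let $u\in L_\R$. After subtracting a vector of $L$, we may assume that the component of $u$ orthogonal to $K_\R$ has norm at most $\rho(L/K)$. Subtracting a vector of $K$ leaves this component unchanged, and it can reduce the norm of the component in $K_\R$ to at most $\rho(K)$.
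\end{proof}

\subsection{A recursion for the determinants}

The following proposition shows that one lattice can certify many values of $\lambda_n$ at once. It places no upper bound on $k$, and this is what allows us to apply it twice.

\begin{proposition}\label{prop:recursion}
Let $L$ be a lattice of rank $24+k$ with $\min L\geq4$. Suppose that $L$ has a primitive sublattice $K\simeq\Leech$ such that $(L/K)(2)$ is laminated. Then $L$ is laminated, and
\[
 \lambda_{24+j}=2^{-j}\lambda_j\qquad\text{for }0\leq j\leq k.
\]
\end{proposition}

\begin{proof}
Choose laminated flags of $K$ and of $(L/K)(2)$. The first flag, followed by the preimage of the second, is a flag $(L_i)$ of $L$. By~\eqref{eq:det},
\begin{equation}\label{eq:profile}
 \det L_{24+j}=2^{-j}\lambda_j\qquad(0\leq j\leq k).
\end{equation}
It therefore suffices to prove that each $L_{24+j}$ is laminated. We use induction on $j$. The case $j=0$ is Theorem~\ref{thm:CS}.

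Let $1\leq j\leq k$, and assume that $L_{24+i}$ is laminated for $0\leq i<j$. Then $L_{24+j}$ is admissible, and~\eqref{eq:profile} gives
\begin{equation}\label{eq:induction}
 \lambda_{24+i}=2^{-i}\lambda_i\qquad(0\leq i<j).
\end{equation}

Let $N$ be any admissible lattice of rank $24+j$. By Lemma~\ref{lem:flags}, it has a flag $(N_i)$ whose members of rank less than $24+j$ are all laminated. The uniqueness statement in Theorem~\ref{thm:CS} gives $N_{24}\simeq\Leech$. Put
\[
 P_i=(N_{24+i}/N_{24})(2)\qquad(0\leq i\leq j).
\]
These lattices form a flag of $P_j$, and $\min P_j\geq4$ by Lemma~\ref{lem:lower}. For $i<j$, equations~\eqref{eq:det} and~\eqref{eq:induction} give $\det P_i=2^i\lambda_{24+i}=\lambda_i$. Hence $P_{j-1}$ is laminated by Lemma~\ref{lem:flags}\eqref{item:flag}, and $P_j$ is admissible of rank $j$. It follows that
\[
 \det N=2^{-j}\det P_j\geq2^{-j}\lambda_j=\det L_{24+j}.
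\]
So $L_{24+j}$ has the least determinant among the admissible lattices of its rank.
\end{proof}

Once the determinants are known, there is a converse.

\begin{lemma}\label{lem:converse}
Let $m\in\{8,24\}$, and suppose that $\lambda_{m+j}=2^{-j}\lambda_m\lambda_j$ for $0\leq j\leq k$. Let $L$ be a laminated lattice of rank $m+k$ with a laminated flag $(L_i)$. Then $(L/L_m)(2)$ is laminated, and the lattices $(L_{m+j}/L_m)(2)$ form a laminated flag of it.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CS}, the lattice $L_m$ is isometric to $E_8(2)$ or $\Leech$. So $(L/L_m)(2)$ has minimum at least $4$ by Lemma~\ref{lem:lower}. The $j$th member of the stated flag has determinant $2^j\lambda_{m+j}/\lambda_m=\lambda_j$. Now apply Lemma~\ref{lem:flags}\eqref{item:flag}.
\end{proof}

\section{The Dimensions Above \texorpdfstring{$48$}{48}}\label{sec:new}

\subsection{Lattices with three layers}

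\begin{definition}
Let $0\leq k\leq24$. A lattice $L$ of rank $48+k$ \emph{has three layers} if $\min L\geq4$ and there are primitive sublattices $K_1\subset K_2$ of $L$ such that
\[
 K_1\simeq\Leech,\qquad K_2/K_1\simeq\Leech(\tfrac12),\qquad (L/K_2)(4)\text{ is laminated}.
\]
\end{definition}

\begin{proposition}\label{prop:three}
If a lattice $L$ of rank $48+k$ has three layers, then $L$ is laminated, and $\lambda_{24+j}=2^{-j}\lambda_j$ for $0\leq j\leq24+k$.
\end{proposition}

\begin{proof}
Put $Q=(L/K_1)(2)$. Then $\min Q\geq4$ by Lemma~\ref{lem:lower}. The sublattice $K=(K_2/K_1)(2)$ of $Q$ is primitive and isometric to $\Leech$, and $(Q/K)(2)=(L/K_2)(4)$ is laminated. Proposition~\ref{prop:recursion}, applied to $K\subset Q$, shows that $Q$ is laminated of rank $24+k$. We may therefore apply Proposition~\ref{prop:recursion} again, this time to $K_1\subset L$.
\end{proof}

Nebe's lattice provides an example with $k=24$.

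\begin{lemma}\label{lem:Nebe}
The lattice $\Gamma_{72}(\frac12)$ has three layers.
\end{lemma}

\begin{proof}
Let $L=\Gamma_{72}(\frac12)$. In the coordinates of Theorem~\ref{thm:Nebe}, its norm is $\frac14(a^2+b^2+c^2)$, and $\min L=4$. Let $K_2$ consist of the vectors of $L$ whose first coordinate vanishes, and let $K_1$ consist of those whose first two coordinates vanish. Both are primitive. As $\beta$ is injective,
\[
 K_1=\{(0,0,2z):z\in\Leech\},\qquad
 K_2=\{(0,\beta y,\beta y+2z):y,z\in\Leech\}.
\]
Thus $K_1$ spans the third copy of $\Leech_\R$, and $K_2$ spans the last two copies. The orthogonal projections are
\[
 K_2/K_1=\{(0,\beta y,0):y\in\Leech\},\qquad
 L/K_2=\{(x,0,0):x\in\Leech\}.
\]
The vectors $(0,0,2z)$, $(0,\beta y,0)$, and $(x,0,0)$ have norms $z^2$, $\frac12y^2$, and $\frac14x^2$. Hence $K_1\simeq\Leech$, $K_2/K_1\simeq\Leech(\frac12)$, and $(L/K_2)(4)\simeq\Leech$. The last lattice is laminated by Theorem~\ref{thm:CS}.
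\end{proof}

The main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Nebe} and Proposition~\ref{prop:three}, the lattice $\Gamma_{72}(\frac12)$ is laminated, and
\begin{equation}\label{eq:recursion}
 \lambda_{24+j}=2^{-j}\lambda_j\qquad(0\leq j\leq48).
\end{equation}
For $0\leq k\leq24$, two applications of~\eqref{eq:recursion} give
\[
 \lambda_{48+k}=2^{-24-k}\lambda_{24+k}=2^{-24-2k}\lambda_k.
\]
Substituting the values from~\eqref{eq:small} and~\eqref{eq:eight} yields Table~\ref{tab:new}.
\end{proof}

All laminated lattices in this range have the same shape as Nebe's.

\begin{corollary}\label{cor:structure}
A lattice of rank $n$, with $48\leq n\leq72$, is laminated if and only if it has three layers.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:three}. For the other, let $(L_i)$ be a laminated flag of $L$, and put $K_1=L_{24}$ and $K_2=L_{48}$. By~\eqref{eq:recursion} and Lemma~\ref{lem:converse}, the lattice $(L/K_1)(2)$ has a laminated flag whose member of rank $24$ is $(K_2/K_1)(2)$. Theorem~\ref{thm:CS} gives $K_1\simeq(K_2/K_1)(2)\simeq\Leech$. A second application of Lemma~\ref{lem:converse} shows that $(L/K_2)(4)$ is laminated.
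\end{proof}

\subsection{Covering radii}

The proof of the next proposition passes through the low dimensions, where many cases are known \cite[Chapter~6]{SPLAG}. We claim it as new only for $n\geq48$.

\begin{proposition}\label{prop:covering}
For $0\leq n\leq71$, the largest value of $\rho(L)$ over all laminated lattices $L$ of rank $n$ is $4-\lambda_{n+1}/\lambda_n$. In particular, the largest covering radius of a laminated lattice of rank $48$ is $\sqrt3$.
\end{proposition}

\begin{proof}
We prove the upper bound by induction on $n$. For $n\leq7$, it follows from~\eqref{eq:small} and~\eqref{eq:rootcover}. For larger $n$, write $n=m+k$, where $m=8$ if $n\leq23$ and $m=24$ otherwise. By~\eqref{eq:eight} or~\eqref{eq:recursion}, we have $\lambda_{m+j}=2^{-j}\lambda_m\lambda_j$ for $0\leq j\leq k+1$.

Let $(L_i)$ be a laminated flag of $L$. Then $\rho(L_m)=2$, and $(L/L_m)(2)$ is laminated of rank $k$ by Lemma~\ref{lem:converse}. Lemma~\ref{lem:upper} and the induction hypothesis give
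\[
 \rho(L)\leq2+\frac12\Bigl(4-\frac{\lambda_{k+1}}{\lambda_k}\Bigr)
 =4-\frac{\lambda_{n+1}}{\lambda_n}.
\]

To see that this value is attained, take a laminated lattice $L'$ of rank $n+1$ and a laminated sublattice $L\subset L'$ of rank $n$. The quotient $L'/L$ has rank one, so its minimum equals its determinant $\lambda_{n+1}/\lambda_n$. Lemma~\ref{lem:lower} gives $\rho(L)\geq4-\lambda_{n+1}/\lambda_n$. Finally, $\lambda_{49}=\lambda_{48}$ by Theorem~\ref{thm:main}.
\end{proof}

For a laminated lattice $L$ of rank $72$, Corollary~\ref{cor:structure} and Lemma~\ref{lem:upper} give $\rho(L)\leq2+1+\frac12$. Hence $\lambda_{73}\geq2^{-73}$ by Lemma~\ref{lem:lower}. We do not determine $\lambda_{73}$, and we do not know whether $\Gamma_{72}(\frac12)$ is the only laminated lattice of its rank.

\subsection{Consequences in dimension \texorpdfstring{$72$}{72}}\label{sec:consequences}

The last $24$ greedy steps cannot be improved by choosing them all at once, even if one allows packings that are not lattices.

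\begin{corollary}
Let $K\subset\R^{72}$ be a laminated lattice of rank $48$. Let $X\subset\R^{72}$ be a set with mutual distances at least $2$ and with $X+K=X$. Then the upper density of $X$ is at most $2^{36}$ points per unit volume, which is the density of $\Gamma_{72}(\frac12)$.
\end{corollary}

\begin{proof}
Let $p,p'\in X$ lie in different cosets of $K$. By Proposition~\ref{prop:covering}, we can translate $p'$ by a vector of $K$ so that the component of $p-p'$ in $K_\R$ has norm at most $3$. Its component in $K_\R^\perp\simeq\R^{24}$ then has norm at least $1$. So $X/K$ projects bijectively onto a set $Y\subset K_\R^\perp$ with mutual distances at least $1$.

Let $C\subset K_\R^\perp$ be a half-open cube of side $s$. Repeating $Y\cap C$ with period $s+1$ preserves the distance condition. Hence Theorem~\ref{thm:optimal}\eqref{item:CKMRV}, after rescaling, gives $|Y\cap C|\leq2^{24}(s+1)^{24}$. Let $F$ be a half-open fundamental parallelotope of $K$, so that $F$ has volume $\lambda_{48}^{1/2}=2^{-12}$. Every translate of $F\times C$ has volume $2^{-12}s^{24}$ and contains at most $2^{24}(s+1)^{24}$ points of $X$. Tiling $\R^{72}$ by such translates bounds the upper density by $2^{36}(1+1/s)^{24}$. Now let $s\to\infty$.
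\end{proof}

We close with a criterion that makes no reference to coordinates.

\begin{corollary}
Let $\Gamma$ be a unimodular lattice of rank $72$. Then $\Gamma(\frac12)$ is laminated if and only if $\min\Gamma=8$ and $\Gamma$ contains two mutually orthogonal sublattices isometric to $\Leech(2)$.
\end{corollary}

\begin{proof}
Suppose that $\Gamma(\frac12)$ is laminated. Then $\min\Gamma=8$. By Corollary~\ref{cor:structure}, there are primitive sublattices $K_1\subset K_2$ of $\Gamma$ with $K_1\simeq\Leech(2)$ and $\Gamma/K_2\simeq\Leech(\frac12)$. By~\eqref{eq:dual}, the orthogonal complement of $K_2$ in $\Gamma$ is isometric to $\Leech(\frac12)^\vee\simeq\Leech(2)$. It is orthogonal to $K_1$.

Conversely, suppose that $\min\Gamma=8$, and let $K_1,K_3\subset\Gamma$ be orthogonal copies of $\Leech(2)$. Both are primitive, by Lemma~\ref{lem:flags}\eqref{item:primitive} applied to $\Gamma(\frac12)$. Let $K_2\supset K_1$ be the orthogonal complement of $K_3$ in $\Gamma$. Then $\Gamma/K_2=K_3^\vee\simeq\Leech(\frac12)$ by~\eqref{eq:dual}, and~\eqref{eq:det} gives $\det(K_2/K_1)=1$. Lemma~\ref{lem:lower}, applied to $\Gamma(\frac12)$, gives $\min(K_2/K_1)\geq4$. So $K_2/K_1\simeq\Leech$ by Theorem~\ref{thm:optimal}\eqref{item:CK}. Thus $\Gamma(\frac12)$ has three layers, and it is laminated by Proposition~\ref{prop:three}.
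\end{proof}

\begin{thebibliography}{9}

\bibitem{CohnKumar}
H.~Cohn and A.~Kumar,
\emph{Optimality and uniqueness of the Leech lattice among lattices},
Ann. of Math. (2) \textbf{170} (2009), 1003--1050.

\bibitem{CKMRV}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska,
\emph{The sphere packing problem in dimension $24$},
Ann. of Math. (2) \textbf{185} (2017), 1017--1033.

\bibitem{CPS}
J.~H. Conway, R.~A. Parker, and N.~J.~A. Sloane,
\emph{The covering radius of the Leech lattice},
Proc. Roy. Soc. London Ser. A \textbf{380} (1982), 261--290.

\bibitem{CSLaminated}
J.~H. Conway and N.~J.~A. Sloane,
\emph{Laminated lattices},
Ann. of Math. (2) \textbf{116} (1982), 593--620.

\bibitem{SPLAG}
J.~H. Conway and N.~J.~A. Sloane,
\emph{Sphere Packings, Lattices and Groups},
third edition, Springer, New York, 1999.

\bibitem{Griess}
R.~L. Griess, Jr.,
\emph{Rank $72$ high minimum norm lattices},
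J. Number Theory \textbf{130} (2010), 1512--1519; arXiv:0910.2055.

\bibitem{Nebe}
G.~Nebe,
\emph{An even unimodular $72$-dimensional lattice of minimum $8$},
J. Reine Angew. Math. \textbf{673} (2012), 237--247.
Section numbers refer to arXiv:1008.2862.

\bibitem{Quebbemann}
H.-G. Quebbemann,
\emph{A construction of integral lattices},
Mathematika \textbf{31} (1984), 137--140.

\end{thebibliography}

\end{document}
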